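\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On Milman's Problem for the Regular Simplex and the Extreme Tails of Dirichlet Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which hyperplane at a given distance from the centroid of a regular simplex cuts off the largest volume? We settle this simplex version of a question of V.~Milman in every dimension and at every distance: an optimal hyperplane is parallel to two complementary faces. More generally, among symmetric Dirichlet means with given mean and variance, every upper tail probability beyond the mean is maximized by a rescaled beta variable, whatever the shape parameter.
\end{abstract}

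\section{Introduction}
Take $n\geq 3$ independent gamma variables $X_1,\ldots,X_n$ of shape $\alpha>0$ and scale $1$, and put $U_i=X_i/(X_1+\cdots+X_n)$. Call a real weight vector $a$ {\it standardized} if
$$\sum_{i=1}^n a_i=0,\qquad \sum_{i=1}^n a_i^2=n(n\alpha+1),$$
that is, if the Dirichlet mean $\sum a_iU_i$ has mean $0$ and variance $1$. Write $G_a(x)=\Pr(\sum a_iU_i>x)$.
\begin{problem}
\label{prob}
Given $x>0$, which standardized vectors maximize $G_a(x)$? Do their components take only two distinct values?
\end{problem}
When $\alpha=1$, the vector $U$ is uniform on a regular simplex with $n$ vertices and edge $\sqrt2$. Then $G_a(x)$ is the relative volume of the cap cut off by a hyperplane with normal $a$ at distance $x/\sqrt{n(n+1)}$ from the centroid, and the two-valued normals are those pointing to the center of a face. Problem~\ref{prob} is thus the simplex counterpart of V.~Milman's question about the smallest central slabs, or equivalently the largest caps, of the cube (Barthe and Koldobsky 2003; K\"onig and Koldobsky 2011).

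The following is known for the simplex. (a) At $x=0$ the largest cap is given by the inequality of Gr\"unbaum (1960). (b) K\"onig (2021, 2023) found the largest hyperplane sections when $n\geq 6$ and $x>\sqrt{(n-3)(n+1)/3}$. Integration gives the largest caps in that range, where they have exponentially small relative volume. (c) The largest sections through or near the centroid were found by Webb (1996) and Brazitikos and Pandis (2026), and the smallest central sections by Ambrus and G\'argy\'an (2026). We know of no solution of Problem~\ref{prob} in general dimension between the ranges (a) and (b). For nonnegatively weighted gamma sums with only the mean fixed, related problems were solved by Sz\'ekely and Bakirov (2003), Rinott, Scarsini and Yu (2012), and Abbe, Huang and Telatar (2013).

We show that the answer to Problem~\ref{prob} is affirmative for all $n$ and $\alpha$ whenever the maximum is positive. The sharp bound is therefore the largest of $n-1$ beta tail probabilities. The corresponding statement for the minimum is false, but we reduce that problem to a one-parameter family. The cube is not treated here. Besides their geometric meaning, the bounds apply to the Bayesian bootstrap ($\alpha=1$; Rubin 1981), to quadratic forms in a uniform point of the sphere ($\alpha=1/2$), and to means of Dirichlet distributions with arbitrary parameters (Cifarelli and Regazzini 1990).

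The method comes from the work of Yu (2017) on the unique crossing conjecture of Diaconis and Perlman (1990). Yu expresses the effect of a small change of weights through a gamma convolution with extra exponential terms, so that crossing points become modes, and then controls the crossings along a path of weight vectors. We use this idea one order higher. With the variance also fixed, three weights must move together, and crossing points become inflection points. Inflection points play a similar role in the tail comparisons of Hallman (2024). The closest earlier argument is that of Ambrus and G\'argy\'an (2026) for central sections. They also reduce to three distinct weights by counting zeros, and then compute a second derivative at critical points. The main new step here is a one-way crossing property of the sign of the second derivative (Lemma~\ref{lem.T}), which holds for all distances and shapes.

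\section{Critical weights and the smallest caps}
We begin with the minimum, which needs only part of the machinery.

\begin{theorem}
\label{thm.min}
Let $\alpha>0$ and $x>0$, and suppose the minimum of $G_a(x)$ over standardized $a$ is positive. Then every minimizer, arranged in increasing order, satisfies $a_2=\cdots=a_{n-1}$.
\end{theorem}

{\bf Remark 1.} Three distinct values may be needed. For $n=3$ and $\alpha=x=1$, every two-valued vector gives $G_a(1)=(9-4\sqrt2)/18\approx 0.186$, whereas $a=(-1-\sqrt3,\,-1+\sqrt3,\,2)$ gives $1/6$.

\medskip
With $c_i=a_i-x$ we have $G_a(x)=\Pr(\sum c_iX_i>0)$, and the constraints fix $\sum c_i<0$ and $\sum c_i^2$. To be able to merge equal weights, we allow independent gamma variables $X_j$ of arbitrary shapes $\beta_j>0$, and set
$$S=\sum_j c_jX_j,\qquad F=\Pr(S>0),\qquad p_r=\sum_j\beta_jc_j^r,\qquad \kappa=\frac{p_2-p_1^2}{2p_1}.$$
Our perturbations preserve $p_1$ and $p_2$, and hence $\kappa$. The function $F$ is continuous in $c\neq 0$. Call $c$ {\it regular} if its components are nonzero, both signs occur, and $p_1<0$.

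Let $L(s)=\prod_j(1+c_js)^{-\beta_j}$, and write
$$\langle\psi\rangle=\frac1{2\pi}\int_{-\infty}^\infty\psi(i\omega)L(i\omega)\,{\rm d}\omega,\qquad h(t)=\Big\langle\frac1{1+ts}\Big\rangle\quad(t\neq0).$$
The letters $Z,Z_i$ denote standard exponential variables, independent of each other and of $S$. By Fourier inversion $h(t)$ is the density of $S+tZ$ at $0$, which is positive for regular $c$. For nonzero $t_0,\ldots,t_r$, not necessarily distinct, the divided differences of $h$ are
\begin{equation}
\label{divdiff}
h[t_0,\ldots,t_r]=(-1)^r\Big\langle\frac{s^r}{\prod_i(1+t_is)}\Big\rangle=(-1)^rf^{(r)}(0),
\end{equation}
where $f$ is the density of $S+\sum_it_iZ_i$. The derivative formula below is a form of the identity used by Sz\'ekely and Bakirov (2003) and Yu (2017).

\begin{lemma}
\label{lem.lag}
Near a regular $c$ the function $F$ is smooth, and $\partial F/\partial c_j=\beta_jh(c_j)$. If all $\beta_j=\alpha$ and $c$ is a local extremum of $F$ for fixed $p_1,p_2$, then for some $\lambda,\mu$,
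\begin{equation}
\label{affine}
h(c_j)=\lambda+\mu c_j\quad\mbox{for all } j.
\end{equation}
If moreover a value $t$ is repeated among the $c_j$, then $h'(t)\leq\mu$ at a maximum and $h'(t)\geq\mu$ at a minimum.
\end{lemma}
\begin{proof}
We have $F=1/2-\pi^{-1}\int_0^\infty\omega^{-1}\,{\rm Im}\,L(i\omega)\,{\rm d}\omega$ and $\partial L/\partial c_j=-\beta_jsL/(1+c_js)$. Since $L(i\omega)=O(|\omega|^{-p_0})$ locally uniformly in $c$, we may differentiate repeatedly under the integral. This gives the first claim, and (\ref{affine}) is the Lagrange condition. If $c_i=c_j=t$ with $i\neq j$, then $\partial_i^2F=\partial_j^2F=\alpha(\alpha+1)h'(t)$ and $\partial_i\partial_jF=\alpha^2h'(t)$. Raising $c_i$ and lowering $c_j$ at unit rate is tangent to the constraints. In this direction the Lagrangian $F-\lambda p_1-\mu p_2/2$ has second derivative $2\alpha(h'(t)-\mu)$.
\end{proof}

To count inflection points we use a theorem of Kwa\'snicki (2020, Corollary~1.2). Suppose an infinitely divisible density has L\'evy density $\nu$ such that $y\nu(y)$ and $y\nu(-y)$ are completely monotone on $(0,\infty)$. Then the $r$th derivative of its convolution with any centered normal density changes sign exactly $r$ times, for every $r$. This applies to $S$, for which $y\nu(\pm y)=\sum_{\pm c_j>0}\beta_je^{-y/|c_j|}$.

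\begin{lemma}
\label{lem.bell}
Suppose the $c_j$ are nonzero and of both signs, $p_0>2$, and $t\neq0$. Then the density $f$ of $S+tZ$ is $C^2$, and $f''$ has exactly two zeros $z_1<z_2$. It is negative between them and positive outside, and $f'(z_1)>0>f'(z_2)$.
\end{lemma}
\begin{proof}
By reflection assume $t>0$. Let $g$ be the density of $S$. Split $S$ by the signs of the weights into a difference of positive variables with densities $g_+$ and $g_-$. A gamma total is independent of its proportions, so $g_+(y)=y^{b-1}E[R^{-b}e^{-y/R}]/\Gamma(b)$, where $b=\sum_{c_j>0}\beta_j$ and $R$ lies between two positive constants. Hence $g(y)=\int_0^\infty g_+(y+z)g_-(z)\,{\rm d}z$ is positive and analytic for $y>0$. The same holds for $y<0$, and for $f$. Letting the normal variance tend to zero in Kwa\'snicki's theorem shows that $g''$ changes sign at most twice on $\mathbb{R}\setminus\{0\}$.

By Fourier inversion $f$ is $C^2$, and $f,f',f''$ vanish at $\pm\infty$. From $f+tf'=g$ we get
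\begin{equation}
\label{rolle}
\big(e^{y/t}f''(y)\big)'=t^{-1}e^{y/t}g''(y),\qquad y\neq0.
\end{equation}
The function $e^{y/t}f''(y)$ is continuous and tends to $0$ at $-\infty$. By analyticity it vanishes on no interval. Thus $g''$ changes sign to the left of any zero of $f''$, and between any two zeros, so $f''$ has at most two zeros. The positive maximum and the negative minimum of $f'$ supply two. The maximum comes first, since otherwise $f$ would decrease from $f(-\infty)=0$. The sign pattern follows.
\end{proof}

\begin{lemma}
\label{lem.three}
Suppose $c$ is regular, takes at least three values, and satisfies (\ref{affine}). Then $\mu>0$, and $c$ takes exactly three values $t_1<t_2<t_3$. With $q(t)=\prod_i(t-t_i)$ and $Q(s)=\prod_i(1+t_is)$, we have for all $t\neq0$
\begin{equation}
\label{remainder}
h(t)-\lambda-\mu t=-q(t)\eta(t),\qquad \eta(t)\equiv\Big\langle\frac{s^3}{(1+ts)Q}\Big\rangle>0.
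\end{equation}
In particular $h'(t_2)>\mu$, while $h'(t_1)<\mu$ and $h'(t_3)<\mu$.
\end{lemma}
\begin{proof}
Let $t_1<0<t_3$ be the extreme values of $c$, and let $t_2$ be any other value. Since $h(t_1)$ and $h(t_3)$ are positive, $\lambda>0$. Since $F$ is invariant under scaling of $c$,
\begin{equation}
\label{euler}
0=\sum_j\beta_jc_jh(c_j)=\lambda p_1+\mu p_2,
\end{equation}
so $\mu>0$. Let $f$ be the density of $S+\sum_{i=1}^3t_iZ_i$. By (\ref{divdiff}) and (\ref{affine}),
$$f''(0)=h[t_1,t_2,t_3]=0,\qquad f'(0)=\langle s(1+t_2s)/Q\rangle=-h[t_1,t_3]=-\mu<0.$$
Lemma~\ref{lem.bell}, applied with $S+t_1Z_1+t_2Z_2$ in place of $S$, shows that $0$ is the right inflection point $z_2$ of $f$.

The identity in (\ref{remainder}) is Newton's interpolation formula. For the sign, note that
$$t\eta(t)=f''(0)-Ef''(-tZ)=-Ef''(-tZ).$$
If $t<0$, the expectation is positive because $f''>0$ on $(0,\infty)$. If $t>0$, the sign change of $f''$ at $z_1$ gives
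$$t\,Ef''(-tZ)=\int_{-\infty}^0e^{y/t}f''(y)\,{\rm d}y\leq e^{z_1/t}\int_{-\infty}^0f''(y)\,{\rm d}y=-\mu e^{z_1/t}<0.$$
In both cases $\eta(t)>0$. The remaining claims follow from (\ref{remainder}).
\end{proof}

For two values the relevant signs are explicit.

\begin{lemma}
\label{lem.two}
Suppose $c$ is regular and takes only the values $c_-<0<c_+$. Then $h[c_-,c_+,c_\pm]$ has the sign of $\kappa-c_\pm$. Equivalently, with $\mu=h[c_-,c_+]$, the number $h'(c_+)-\mu$ has the sign of $\kappa-c_+$, and $h'(c_-)-\mu$ has the sign of $c_--\kappa$.
\end{lemma}
\begin{proof}
Put $u=c_+$ and $v=-c_-$, and let $b$ and $d$ be the corresponding total shapes. By (\ref{divdiff}), $h[c_-,c_+,c_+]$ is a positive multiple of $\int_0^\infty(y^{b+1}e^{-y/u})''\,y^de^{-y/v}\,{\rm d}y$. Evaluating the gamma integrals, we find a positive multiple of
$$b(b+1)u^2-2(b+1)d\,uv+d(d-1)v^2=p_1^2-p_2+2up_1=-2p_1(\kappa-c_+).$$
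This calculation does not use the sign of $p_1$. Applied to $-S$, it shows that $h[c_-,c_+,c_-]$ is a positive multiple of $-2p_1(\kappa-c_-)$.
\end{proof}

We now introduce the paths that connect two-valued vectors. Fix three shapes $\beta_1,\beta_2,\beta_3$ and values $p_1<0$ and $p_2>p_1^2/p_0$. The corresponding triples $c$ form an ellipse, on which $c_1\leq c_2\leq c_3$ defines a closed {\it arc}. Put
$$q(t)=\prod_j(t-c_j)=t^3-e_1t^2+e_2t-e_3.$$
The sum $\sum_jc_j^r/q'(c_j)$ equals $0,0,1$ for $r=0,1,2$. Hence the vector with components $1/(\beta_jq'(c_j))$ is tangent to the interior of the arc, and $p_3$ has derivative $3$ along it. We can therefore parameterize the arc by $\tau=(p_3-\min p_3)/3\in[0,\tau^*]$. With a dot for ${\rm d}/{\rm d}\tau$,
\begin{equation}
\label{flow}
\dot c_j=\frac1{\beta_jq'(c_j)}.
\end{equation}
Thus $c_1$ and $c_3$ increase, while $c_2$ decreases. We have $c_2=c_3$ at $\tau=0$ and $c_2=c_1$ at $\tau=\tau^*$. Also $c_1<0$ throughout.

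At regular points put $D=h[c_1,c_2,c_3]$, which is continuous by (\ref{divdiff}). Lemma~\ref{lem.lag} gives $\dot F=D$, and Lemma~\ref{lem.two} gives
\begin{equation}
\label{ends}
\mbox{at a regular endpoint, $D$ has the sign of $\kappa-c_2$.}
\end{equation}

\begin{lemma}
\label{lem.zero}
Suppose $D=0$ at a regular interior point of an arc. Then
\begin{equation}
\label{window}
0<c_2<\kappa<c_3\qquad\mbox{or}\qquad c_1<\kappa<c_2<0,
\end{equation}
and $\dot D$ has the sign of
$$T\equiv\sum_{j=1}^3\frac{\kappa-c_j}{\beta_jc_jq'(c_j)^2}.$$
\end{lemma}
\begin{proof}
The equation $D=0$ means that (\ref{affine}) holds. We use Lemma~\ref{lem.three} and the notation of its proof, with $t_j=c_j$, so that $f'(0)=-\mu$ and $f''(0)=0$. From
$$\lambda+\mu c_1=\langle(1+c_2s)(1+c_3s)/Q\rangle=f(0)-\mu(c_2+c_3)$$
and (\ref{euler}) we obtain $f(0)=\mu(e_1-p_2/p_1)$.

Let $I_{r,j}=\langle s^r/((1+c_js)Q)\rangle$. Since $I_{r,j}+c_jI_{r+1,j}=f^{(r)}(0)$,
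$$I_{3,j}=\eta(c_j),\qquad I_{2,j}=-c_j\eta(c_j),\qquad I_{1,j}=c_j^2\eta(c_j)-\mu.$$
For $r=1,2,3$, the function $s^rL/Q$ vanishes at $\pm i\infty$. Integrating its derivative along the imaginary axis yields $\sum_j(\beta_j+1)c_jI_{r,j}=rf^{(r-1)}(0)$. In terms of $m_j=(\beta_j+1)c_j\eta(c_j)$, these three equations read
$$\sum_jm_j=0,\qquad\sum_jc_jm_j=2\mu,\qquad\sum_jc_j^2m_j=f(0)+\mu(p_1+e_1)=2\mu(e_1-\kappa).$$
Therefore
$$m_jq'(c_j)=\sum_im_i\prod_{l\neq j}(c_i-c_l)=2\mu(e_1-\kappa)-2\mu(e_1-c_j)=2\mu(c_j-\kappa).$$
As $\eta$ and $\mu$ are positive, $c_j-\kappa$ has the sign of $c_jq'(c_j)$ for each $j$, which is (\ref{window}). Finally, differentiating $D=\langle s^2/Q\rangle$ gives $\dot D=-\sum_j(\beta_j+1)\eta(c_j)\dot c_j=2\mu T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}]
Let $a$ be a minimizer and $c_i=a_i-x$. The nonzero components of $c$ form a regular vector, to which Lemma~\ref{lem.lag} applies. Let $p_0$ be their total shape.

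Suppose first that they take two values $c_-<c_+$. By Lemma~\ref{lem.two}, repetition of $c_+$ forces $\kappa\geq c_+$, and repetition of $c_-$ forces $\kappa\leq c_-$. So at most one value is repeated, and we are done if $c$ has no zero component. Otherwise, merge equal nonzero weights and take one zero component as $c_2$. This places $c$ at an interior point $\tau_0$ of an arc. If $\kappa\geq c_+$, then $\kappa>c_3$ on $[0,\tau_0)$, so $D>0$ there by (\ref{ends}) and (\ref{window}). If $\kappa\leq c_-$, then likewise $D<0$ on $(\tau_0,\tau^*]$. Both contradict minimality. Hence neither value is repeated, as required.

Now suppose there are at least three nonzero values. By Lemmas~\ref{lem.lag} and~\ref{lem.three} there are exactly three, and $t_1,t_3$ each occur once. It remains to exclude a zero component. Give such a component the value $\epsilon$, and adjust $t_1,t_3$ smoothly to preserve $p_1,p_2$. At $\epsilon=0$ the rates of adjustment satisfy $t_1'+t_3'=-1$ and $t_1t_1'+t_3t_3'=0$. Write $h_\epsilon$ for the perturbed $h$. By Lemma~\ref{lem.lag} and dominated convergence,
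$${\rm d}F/{\rm d}\epsilon=\alpha\big(h_\epsilon(\epsilon)-\lambda\big)+o(1),\qquad 0\neq\epsilon\to0.$$

If $p_0\leq1$, then $\liminf h_\epsilon(\epsilon)\geq\int_0^\infty g_+g_-=\infty$ by Fatou's lemma. Here $g_\pm$ are as in the proof of Lemma~\ref{lem.bell}, and their product is of order $y^{p_0-2}$ at $0$.

If $p_0>1$, then $h_\epsilon(\epsilon)\to\langle1\rangle$. Letting $t\to0$ in (\ref{remainder}) gives $\langle1\rangle-\lambda=-q(0)f'''(0)$, with $f$ as in the proof of Lemma~\ref{lem.three}. Let $g$ be the density of $S+t_1Z_1+t_2Z_2$. By (\ref{rolle}) and Rolle's theorem, $g''$ has a zero in each of $(-\infty,z_1)$ and $(z_1,0)$. Lemma~\ref{lem.bell} applies to $g$ and allows no third zero. Thus $t_3f'''(0)=g''(0)\neq0$.

In either case $F$ is strictly monotone in $\epsilon$ near $0$, contradicting minimality.
\end{proof}

\section{The main theorem and its proof}
For $1\leq k\leq n-1$ put $A_k=\sqrt{(n\alpha+1)(n-k)/k}$. Let $a^{(k)}$ have $k$ components equal to $A_k$ and the others equal to $-A_{n-k}$. Up to order, these are all the two-valued standardized vectors. Their tail functions are
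$$G_k(x)=\Pr\left(B_k>\frac kn+\frac xn\sqrt{\frac{k(n-k)}{n\alpha+1}}\right),\qquad B_k\sim{\rm beta}(k\alpha,(n-k)\alpha).$$
No component of a standardized vector exceeds $A_1$, so all tails vanish for $x\geq A_1$. Call $k$ {\it optimal} at $x$ if it maximizes $G_k(x)$.

\begin{theorem}
\label{thm.main}
Let $\alpha>0$, $n\geq3$ and $0<x<A_1$.

(a) Every standardized $a$ satisfies $G_a(x)\leq\max_kG_k(x)$. Equality holds if and only if $a$ is a permutation of $a^{(k)}$ for an optimal $k$.

(b) If $k$ is optimal at $x$ and $k'$ is optimal at $x'\in(x,A_1)$, then $k'\leq k$.

(c) Let $k$ be optimal at $x\neq 1$, and put $K=4x^2/(\alpha(x^2-1)^2)$. If $x>1$, then $k=1$ or $k<K$. If $x<1$, then $n-k=1$ or $n-k<K$.
\end{theorem}

\begin{corollary}
Consider a regular simplex with $n\geq 3$ vertices and edge $\sqrt2$, and let $0<\delta<\sqrt{(n-1)/n}$. Among hyperplanes at distance $\delta$ from the centroid, any one that cuts off the largest cap is parallel to two complementary faces. The largest cap is a regular simplex at a vertex if $\delta\sqrt{n(n+1)}\geq(\sqrt6+\sqrt2)/2$. It is a layer along a facet if $\delta\sqrt{n(n+1)}\leq(\sqrt6-\sqrt2)/2$.
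\end{corollary}
\begin{proof}
Take $\alpha=1$ and $x=\delta\sqrt{n(n+1)}$. In the two stated ranges, $K\leq2$.
\end{proof}

\begin{corollary}
Let $Y$ be a linear combination, with mean $0$ and variance $1$, of the components of any Dirichlet vector whose parameters sum to $B$. For $x>0$, the probability $\Pr(Y>x)$ is at most the supremum over $0<b<B$ of the same probability for a standardized ${\rm beta}(b,B-b)$ variable.
\end{corollary}
\begin{proof}
If all parameters are multiples of $\alpha=B/n$ for some $n\geq 3$, then $Y$ has tail $G_a$ for a vector $a$ with repeated components, and Theorem~\ref{thm.main} applies. The general case follows by weak convergence.
\end{proof}

{\bf Remark 2.} Intermediate values of $k$ do occur. For the tetrahedron ($n=4$, $\alpha=1$) at $x=1$, the values of $G_1,G_2,G_3$ are approximately $0.172$, $0.187$ and $0.160$. The best plane is then parallel to two opposite edges.

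\medskip
The theorem rests on the next proposition, whose proof is deferred to the end.

\begin{proposition}
\label{prop.arc}
On an arc with $\beta_2\leq\min(\beta_1,\beta_3)$, no interior point with $c_3>0$ is a local maximum of $F$.
\end{proposition}

For part (b) we also need a unique crossing property of the extremal distributions.

\begin{proposition}
\label{prop.cross}
For $j<k$, the difference $G_j-G_k$ has exactly one zero in $(0,A_j)$. It is negative before this zero and positive after it.
\end{proposition}
\begin{proof}
We first treat small $x>0$. For $1\leq i\leq n-2$, the arc with shapes $((n-i-1)\alpha,\alpha,i\alpha)$ leads from the vector $c$ of $a^{(i+1)}$ to that of $a^{(i)}$. For standardized $a$ we have $p_1=-n\alpha x$ and $p_2=n\alpha(n\alpha+1+x^2)$, so
\begin{equation}
\label{kappa}
\kappa+x=\frac{(n\alpha+1)(x^2-1)}{2x}.
\end{equation}
For small $x$, therefore, $\kappa<c_1$ and $c_3>0$ on the whole arc. By (\ref{ends}) and (\ref{window}), $D<0$ on both sides of the single point where $c_2=0$. Hence $G_i(x)<G_{i+1}(x)$, and so $G_j(x)<G_k(x)$.

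Next let $\phi_k=-G_k'$ and $\gamma_k=A_k-A_{n-k}$, and put
$$r_k(y)=(A_k-y)(y+A_{n-k})=n\alpha+1+\gamma_ky-y^2.$$
The beta density satisfies $(\log\phi_k)'=-((n\alpha-2)y+\gamma_k)/r_k$. Thus
$$\Big(\log\frac{\phi_j}{\phi_k}\Big)'(y)=\frac{(\gamma_j-\gamma_k)\big((n\alpha-1)y^2-(n\alpha+1)\big)}{r_j(y)r_k(y)},\qquad0<y<A_k.$$
As $\gamma_j>\gamma_k$, the ratio $\phi_j/\phi_k$ first decreases and then possibly increases. Moreover $\phi_j>0=\phi_k$ on $(A_k,A_j)$. So on $(0,A_j)$ the function $G_j-G_k$ possibly decreases at first, then increases, and finally decreases to $0$, each time strictly. Since it starts out negative, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(a) A maximizer $a$ exists by compactness, and $G_a(x)\geq G_1(x)>0$. Hence the nonzero components of $c=(a_i-x)$ form a regular vector.

Suppose they take at least three values. By Lemmas~\ref{lem.lag} and~\ref{lem.three} they take exactly three, and the middle one occurs once. Merge equal weights and hold any zero components fixed. Then $c$ is an interior point of an arc with $\beta_2=\alpha\leq\min(\beta_1,\beta_3)$. Every point of this arc comes from a standardized vector, so Proposition~\ref{prop.arc} is contradicted.

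Thus there are two nonzero values. A zero component could serve as $c_2$, with $\beta_2=\alpha$, and would give the same contradiction. Hence $a$ is two-valued.

(b) If $k'>k$, then $G_{k'}(x')>0$ gives $x<x'<A_{k'}<A_k$. Since $G_k(x)\geq G_{k'}(x)$, Proposition~\ref{prop.cross} yields $G_k(x')>G_{k'}(x')$, a contradiction.

(c) If $k\geq2$, then Lemmas~\ref{lem.lag} and~\ref{lem.two} give $\kappa\leq c_+$, that is, $\kappa+x\leq A_k$. For $x>1$ we square this and use (\ref{kappa}) to get
$$k\leq\frac{4x^2(n-k)}{(n\alpha+1)(x^2-1)^2}<K.$$
If $n-k\geq2$, the same lemmas give $\kappa+x\geq-A_{n-k}$. For $x<1$ this yields $n-k<K$ in the same way.
\end{proof}

It remains to prove Proposition~\ref{prop.arc}. By Lemma~\ref{lem.zero}, the nature of a critical point is decided by the rational function $T$. This function takes both signs, but within each of the regions (\ref{window}) it can cross zero in only one direction.

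\begin{lemma}
\label{lem.T}
Suppose $\beta_2\leq\min(\beta_1,\beta_3)$, and consider a regular interior point satisfying (\ref{window}). Let $M=(c_2+c_3)/2$ if $c_2>0$, and $M=(c_1+c_2)/2$ if $c_2<0$.

(a) If $T\leq0$, then $\kappa$ lies strictly between $c_2$ and $M$.

(b) If $T=0$, then $\dot T$ is nonzero and has the sign of $c_2$.
\end{lemma}
\begin{proof}
(a) Put $u=c_2-c_1$, $v=c_3-c_2$, $d=|\kappa-c_2|$ and $\tilde T=\beta_2|c_2|u^2v^2(u+v)^2T$. We assume $d\geq|M-c_2|$ and show that $\tilde T>0$.

If $c_2>0$, then $v/2\leq d<v$ and
$$\tilde T=d(u+v)^2-(u+d)v^2\frac{\beta_2c_2}{\beta_1|c_1|}-(v-d)u^2\frac{\beta_2c_2}{\beta_3c_3}.$$
Here $\beta_3c_3>\beta_2c_2$, and $p_1<0$ then gives $\beta_1|c_1|>2\beta_2c_2$. Hence
$$\tilde T>d(u+v)^2-(u+d)v^2/2-(v-d)u^2.$$
The right side increases with $d$, and at $d=v/2$ it equals $v^2(2u+v)/4>0$.

If $c_2<0$, then $u/2\leq d<u$. With $C=|c_1|>u$,
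$$\tilde T=d(u+v)^2-(u-d)v^2\frac{\beta_2|c_2|}{\beta_1C}-(v+d)u^2\frac{\beta_2|c_2|}{\beta_3c_3}.$$
Since $2\kappa\leq c_1+c_2$ and $p_1<0$, we have $p_2=p_1^2+2\kappa p_1>(c_1+c_2)p_1$. Written out, this gives
$$\beta_3c_3(C+v)>(\beta_1+\beta_2)C|c_2|\geq2\beta_2C|c_2|.$$
Using also $|c_2|=C-u$, we obtain
$$\tilde T>d(u+v)^2-(u-d)v^2\Big(1-\frac uC\Big)-\frac{(v+d)u^2}2\Big(1+\frac vC\Big).$$
Because $u<C$, the right side increases with $d$. At $d=u/2$ it equals $u^2(u+2v-uv/C)/4>0$.

(b) Let $w_j=1/(\beta_jq'(c_j)^2)$ and $W=\sum_jw_j$. Define
$$P(t)=\frac1W\sum_jw_j\frac{q(t)}{t-c_j}\equiv t^2-\gamma t+\rho.$$
Then $\dot c_j=WP(c_j)$ by (\ref{flow}). Setting $t=0$ gives $\sum_jw_j/c_j=W\rho/e_3$, so
\begin{equation}
\label{Tform}
T=W(\kappa\rho-e_3)/e_3.
\end{equation}
We compute the derivatives of $e_3$ and $\rho$. First,
$$\dot e_3=W\sum_j\frac{e_3}{c_j}P(c_j)=W\big(e_3(e_1-3\gamma)+\rho e_2\big).$$
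Next, $W\sum_j\beta_jc_j^rP(c_j)$ equals $0,0,1$ for $r=0,1,2$. The first two identities say that $p_2-\gamma p_1+\rho p_0=0$ and $p_3-\gamma p_2+\rho p_1=0$. Differentiating them, we see that $\ell(t)=-\dot\gamma t+\dot\rho$ satisfies
$$\sum_j\beta_j\ell(c_j)=0,\qquad\sum_j\beta_jc_j\ell(c_j)=-3.$$
As $p_0p_2>p_1^2$, only one polynomial of degree at most one satisfies these equations. The polynomial $3W\big(q(t)-(t-e_1+\gamma)P(t)\big)$ has degree at most one and satisfies them. Evaluating it at $0$ gives
$$\dot\rho=3W\big((e_1-\gamma)\rho-e_3\big).$$
When $T=0$ we have $e_3=\kappa\rho$, and the two derivatives combine to give
$$\kappa\dot\rho-\dot e_3=-W\rho\,(3\kappa^2-2e_1\kappa+e_2)=-W\rho\,q'(\kappa).$$
By (\ref{Tform}), therefore,
$$\dot T=-W^2q'(\kappa)/\kappa.$$
The convex function $q'$ is negative at $c_2$. It is also negative at $M$, where it equals $-v^2/4$ or $-u^2/4$. Part (a) now gives $q'(\kappa)<0$. Since $\kappa$ has the sign of $c_2$, the claim follows.
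\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.arc}]
With $u,v$ as above, (\ref{flow}) reads
$$\dot c_1=\frac1{\beta_1u(u+v)},\qquad\dot c_2=-\frac1{\beta_2uv},\qquad\dot c_3=\frac1{\beta_3v(u+v)}.$$
As $\beta_2\leq\min(\beta_1,\beta_3)$, both $c_1+c_2$ and $c_2+c_3$ decrease along the arc. Suppose an interior point $\tau_0$ with $c_3>0$ is a local maximum. There are three cases.

(a) $c_2(\tau_0)>0$. All points of $[0,\tau_0]$ are regular. We have $D(\tau_0)=0$ and $\dot D(\tau_0)\leq0$, so $T(\tau_0)\leq0$ by Lemma~\ref{lem.zero}. By Lemma~\ref{lem.T}(a), $\kappa<(c_2+c_3)/2$ at $\tau_0$, and hence also at $\tau=0$. Thus $D(0)<0$ by (\ref{ends}).

Let $\tau_1\in(0,\tau_0]$ be the first zero of $D$. Then $\dot D(\tau_1)\geq0$, so $T(\tau_1)\geq0$. The inequalities $0<c_2<\kappa<c_3$ hold at $\tau_1$, and by monotonicity they hold throughout $[\tau_1,\tau_0]$. By Lemma~\ref{lem.T}(b), $\dot T>0$ at every zero of $T$ in this interval. So $\tau_1<\tau_0$ would imply $T(\tau_0)>0$, and we conclude that $\tau_1=\tau_0$. But then $F$ strictly decreases on $[0,\tau_0]$, a contradiction.

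(b) $c_2(\tau_0)<0$. All points of $[\tau_0,\tau^*]$ are regular, and again $D(\tau_0)=0$ and $T(\tau_0)\leq0$. Now $\kappa>(c_1+c_2)/2$ at $\tau_0$, and hence at $\tau^*$. Thus $D(\tau^*)>0$.

Let $\tau_1\in[\tau_0,\tau^*)$ be the last zero of $D$, so that $T(\tau_1)\geq0$. The inequalities $c_1<\kappa<c_2<0$ hold throughout $[\tau_0,\tau_1]$, and $\dot T<0$ at every zero of $T$ there. So $\tau_0<\tau_1$ would imply $T(\tau_0)>0$. Hence $\tau_1=\tau_0$, and $F$ strictly increases on $[\tau_0,\tau^*]$, a contradiction.

(c) $c_2(\tau_0)=0$. If $\kappa\leq0$, then $D<0$ on $[0,\tau_0)$ by (\ref{ends}) and (\ref{window}). If $\kappa>0$, then $D>0$ on $(\tau_0,\tau^*]$ for the same reasons. Since $F$ is continuous at $\tau_0$, neither is compatible with a local maximum.
\end{proof}

\end{document}
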